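\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cres}{c_{\mathrm{res}}}
\newcommand{\cmax}{c_{\max}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Travelling waves for the sinusoidal Frenkel-Kontorova chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heteroclinic travelling waves, which pass from one well of the on-site potential to the next, are shown to exist for the Frenkel-Kontorova chain with its original sinusoidal potential. The result holds in an explicit range of parameters, in which the upper limit for the speed of such waves is determined exactly. The subsonic waves obtained converge to periodic wave trains. The existence proof is a shooting argument and applies to general symmetric double-well potentials, which need not be close to piecewise quadratic ones. A factorisation used in the proof also extends the known result for narrow spinodal regions to an explicit, unbounded range of parameters.
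\end{abstract}

\section{Introduction}

The subject of this article is the advance-delay equation
\begin{equation}\label{eq:main}
c^2u''-\Delta_Du+g'(u)=0,\qquad \Delta_Du(x):=u(x+1)-2u(x)+u(x-1),
\end{equation}
on $\RR$, for a nonconvex on-site potential $g$, and above all for
\begin{equation}\label{eq:sine}
g(u)=\alpha(1+\cos u),\qquad\alpha>0.
\end{equation}
Briefly, we prove that \eqref{eq:main}--\eqref{eq:sine} has solutions joining a wave train in the well at $-\pi$ to a wave train in the well at $\pi$. The obstacles are that \eqref{eq:main} has no well-posed initial value problem, that the wells resonate with lattice waves, and that there is no explicit solution nearby to perturb from.

Solutions of \eqref{eq:main} are the profiles of travelling waves $u_j(t)=u(j-ct)$ in the chain $\ddot u_j=u_{j+1}-2u_j+u_{j-1}-g'(u_j)$. Frenkel and Kontorova~\cite{FK} introduced this chain, with the potential \eqref{eq:sine}, as a model of a crystal. A wave leading from one well to the next is a moving dislocation.

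For piecewise quadratic $g$, formal solutions were given by Atkinson and Cabrera~\cite{AC}. Kreiner and Zimmer~\cite{KZ11} proved existence for $c^2\in[0.83,1]$ when the wells have curvature
\begin{equation}\label{eq:BSZ}
\alpha=c^2\pi^2/4-2 .
\end{equation}
Our starting point is the theorem of Buffoni, Schwetlick and Zimmer~\cite{BSZ17}: under \eqref{eq:BSZ} and for $c\le1$ close to $1$, these waves persist if the cusp of $g$ is smoothed in a sufficiently narrow spinodal region. The same authors later allowed slightly anharmonic wells~\cite{BSZ19}. They conjectured in~\cite{BSZ17} that existence also holds for the sinusoidal potential with similar parameters, a question which they date to 1939.

For \eqref{eq:sine}, waves with oscillating tails have been computed numerically~\cite{SZE}. Small waves within one well were constructed by Iooss and Kirchg\"assner~\cite{IK}, and supersonic waves between maxima of $g$ by Kreiner and Zimmer~\cite{KZ09}. Near $(c,\alpha)=(1,0)$, Iooss and Pelinovsky~\cite{IP} reduced \eqref{eq:main} to a fourth-order differential equation. They obtained connections between wave trains under generic assumptions on the reduced equation.

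We prove the conjecture of~\cite{BSZ17}, in a region of parameters containing all of \eqref{eq:BSZ} with $\alpha>0$ and $c\le1$. Several ideas are borrowed. Odd solutions are parametrised by a contraction in an exponentially weighted space, as in centre manifold theory~\cite{VI,IK,IP,BSZ19}. The shooting argument and the use of the energy at turning points are modelled on the theory of fourth-order equations of Peletier and Troy~\cite{PT} and of van den Berg and Vandervorst~\cite{BV}. Nonexistence is proved by moving planes~\cite{GNN}. The step that makes shooting possible on the lattice is a sign property of the difference between a solution and its reflection in a critical point.

In Section~\ref{sec:narrow} we return to the potentials of~\cite{BSZ17} and remove both \eqref{eq:BSZ} and the closeness of $c$ to $1$.

\section{Setup and main result}

Let $\Lambda(x):=(1-\abs x)_+$. We write \eqref{eq:main} as $Lu=g'(u)$, where
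\[
Lu:=\Delta_Du-c^2u''=\Lambda*u''-c^2u''.
\]
Then $Le^{\lambda x}=\chi(\lambda)e^{\lambda x}$, with
\begin{gather*}
\chi(\lambda):=\lambda^2(h(\lambda)-c^2),\qquad h(\lambda):=\frac{2\cosh\lambda-2}{\lambda^2}=\int\Lambda(x)e^{\lambda x}dx,\\
\omega(k):=\chi(ik)=c^2k^2-2+2\cos k .
\end{gather*}
For real or imaginary $k\neq0$, put $\Lambda_k:=k^{-1}\sin(k\Lambda)$. Since $\Lambda_k''+k^2\Lambda_k=\delta_1+\delta_{-1}-2\cos k\,\delta_0$, we have the factorisation
\begin{equation}\label{eq:factor}
\omega(k)u-Lu=(c^2-\Lambda_k*)(u''+k^2u),\qquad \int\Lambda_k=c^2-\frac{\omega(k)}{k^2}.
\end{equation}

Two speeds play a role:
\[
\cres:=\max_{t\ge\pi}\frac{\abs{\sin t}}t=0.2172\ldots,\qquad
\cmax(m)^2:=\min_{\lambda>0}\frac{2\cosh\lambda-2+m}{\lambda^2}>1\quad(m>0).
\]
For $\cres<c<1$, the dispersion function $\omega$ has exactly one positive root $\kappa$, and $\kappa<2\pi$. For $c\ge1$ we let $\kappa\in i[0,\infty)$ solve $h(i\kappa)=c^2$. The inequality $c<\cmax(m)$ means that $\chi+m$ has no real root.

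We work in two parameter regimes:
\begin{itemize}
\item[(I)] $0<\alpha\le1$ and $c^2\ge\frac12+\frac\alpha3$;
\item[(II)] $\cres<c<1$ and $0<\alpha\le\alpha_0(c)$.
\end{itemize}
Here $\alpha_0(c)>0$ depends only on $c$ and is fixed in the proof. Our assumption on the potential is the following.
\begin{itemize}
\item[(G)] $g\in C^2(\RR)$ is even. There are $0<u_0<u_1$ with $g'<0$ on $(0,u_0)$, $g'>0$ on $(u_0,u_1)$ and $g(u_1)=g(0)$. Moreover $\abs{g''}\le\alpha$ on $[0,u_1]$ and $m:=-g''(0)>0$.
\end{itemize}
For \eqref{eq:sine}, this holds with $u_0=\pi$, $u_1=2\pi$ and $m=\alpha$. A \emph{heteroclinic wave} is a solution $u\in C^2(\RR)$ of \eqref{eq:main} making a single transition between the two wells:
\[
xu(x)>0\ \text{ for }x\ne0,\qquad\liminf_{\abs x\to\infty}\abs{u(x)}>0,\qquad\sup\abs u<u_1 .
\]

\begin{theorem}\label{thm:main}
Let $g$ be the sinusoidal potential \eqref{eq:sine}, and assume (I) or (II). A heteroclinic wave exists if and only if $c<\cmax(\alpha)$. If $c\le1$, there are uncountably many odd heteroclinic waves $u$, each with a periodic (possibly constant) solution $u_+\colon\RR\to(0,2\pi)$ of \eqref{eq:main} such that
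\[
u(x)-u_+(x)\to0\qquad\text{as }x\to+\infty .
\]
\end{theorem}

The parameters \eqref{eq:BSZ} with $8/\pi^2<c^2\le1$ satisfy (I). Existence is proved for all potentials satisfying (G), see Theorem~\ref{thm:general}. We do not settle existence for $c<\cmax(\alpha)$ outside (I) and (II), nor whether the supersonic waves converge to periodic solutions.

We first develop the linear theory. Except in Subsection~\ref{sec:non} and Section~\ref{sec:narrow}, we assume (I) or (II), and $c<\cmax(m)$. In (I), this implies $c^2<1.61$ (take $\lambda=1.8$). There are then $\eta,\delta>0$ such that $h-c^2$ has only the two zeros $\pm i\kappa$ in the strip $\abs{\Re\lambda}\le\eta$, counted with multiplicity, and
\begin{equation}\label{eq:gap}
\abs{h-c^2}\ge\delta\ \text{ on }\Re\lambda=\eta,\qquad q:=\frac{3\alpha}{2\sqrt2\,\delta\eta^2}<1 .
\end{equation}
In (II), it suffices to take first $\eta$ and then $\alpha_0$ small, because $h\to0$ at infinity in vertical strips. In (I), Lemma~\ref{lem:gap} in the Appendix gives
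\[
\eta=\pi,\qquad\alpha/\delta\le2,\qquad q\le0.215,\qquad-6\le\kappa^2\le8 .
\]

Let $X$ be the space of odd functions with $\norm z^2:=\int_0^\infty z^2e^{-2\eta x}dx<\infty$. For a constant $a\in[-\alpha,\alpha]$, Rouch\'e's theorem shows that $\chi-a$ has four zeros in the strip, none on its boundary. Every solution $z\in X$ of $Lz=az$ is a combination of the corresponding functions $x^je^{\lambda x}$. Indeed, let $\rho$ be smooth, $0$ near $-\infty$ and $1$ near $+\infty$. Then $(L-a)(\rho z)=-(L-a)((1-\rho)z)$ has compact support. Inverting the Laplace transform on $\Re\lambda=\pm\eta$ expresses $z$ as a sum of residues.

In particular, the kernel of $L$ in $X$ is spanned by $x$ and
\[
T(x):=\frac{\kappa x-\sin\kappa x}{\kappa^3},\qquad T'(x)=\frac{x^2}2h(i\kappa x),
\]
with $T=x^3/6$ if $\kappa=0$. Integration gives
\begin{equation}\label{eq:Tnorm}
\norm T^2=\frac{20+8t}{(2\eta)^7(1+t)^2(1+4t)},\qquad t=\frac{\kappa^2}{4\eta^2}.
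\end{equation}

Put $\norm y_*^2:=\int_\RR y^2e^{-2\eta x}dx$. For $f\in X$, Plancherel's theorem and \eqref{eq:gap} give a unique solution of $\Lambda*y-c^2y=f1_{(0,\infty)}$ with $\norm y_*\le\norm f/\delta$. Define
\[
Gf(x):=\int_0^x(x-s)\big(y(s)-y(-s)\big)ds .
\]
Then $Gf$ is odd, $(Gf)'(0)=0$ and $LGf=f$. For $x\ge0$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:point}
\abs{Gf(x)}\le\frac{e^{\eta x}}{2\eta^{3/2}}\norm y_*,\qquad\abs{(Gf)'(x)}\le\frac{e^{\eta x}}{\sqrt{2\eta}}\norm y_* .
\end{equation}
By Young's inequality, the part of $Gf$ containing $y(s)$ has norm at most $\eta^{-2}\norm{y1_{(0,\infty)}}_*$. The other part is bounded by $x(2\eta)^{-1/2}\norm{y1_{(-\infty,0)}}_*$, and $\norm x^2=1/(4\eta^3)$. Hence $\norm{Gf}\le\sqrt{9/8}\,\eta^{-2}\norm y_*$, so that $\alpha\norm G\le q$.

In what follows, $\nu$ and $C$ denote positive constants which may change from line to line.

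\begin{proposition}\label{prop:sign}
Let $z\in X\cap H^2_\loc(\RR)$ satisfy $\abs{Lz}\le\alpha\abs z$ and $z'(0)=0$, and put $I:=\int_0^1z$. Then $z=\beta T+G(Lz)$ for some $\beta\in\RR$. If $I=0$, then $z=0$. If $I>0$, then $\nu I\le\beta\le CI$ and
\[
z'(x)\ge\nu Ix^2\ \text{ on }[0,1],\qquad\norm z_{C^1[0,R]}\le C_RI\ \text{ for all }R>0 .
\]
In (II), also $z(x)\ge\nu Ix^3$ on $[0,2\ell_0]$, where $\ell_0:=3+\pi/\kappa$. The constants do not depend on $z$.
\end{proposition}

\begin{proof}
Let $r:=G(Lz)$, with $y$ as above. As $z-r$ lies in the kernel of $L$ and has zero derivative at $0$, it equals $\beta T$. Thus $\norm z\le\abs\beta\norm T/(1-q)$, and $z=0$ if $\beta=0$. By scaling, it suffices to take $\beta=1$ and to prove the estimates with $I$ replaced by $1$, since these imply $\nu\le I\le C$. Now
\begin{equation}\label{eq:y}
\norm y_*\le\frac{\alpha\norm T}{\delta(1-q)},
\end{equation}
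and the upper bound follows from \eqref{eq:point}.

To improve \eqref{eq:point} near $0$, we use $c^2r''=\Lambda*r''-Lz$ and
\[
\Lambda*r''(x)=-\int_{-x}^x\int_\RR\Lambda'(s+t)y(s)\,ds\,dt .
\]
The inner integral has modulus at most $e^{-\eta t}(\sinh(2\eta)/\eta)^{1/2}\norm y_*$. Therefore
\begin{equation}\label{eq:near}
c^2\abs{r'(x)}\le\Big(\frac{\sinh2\eta}\eta\Big)^{1/2}\norm y_*\,h(\eta x)x^2+\alpha\int_0^x\abs z .
\end{equation}
In (II), it follows that $\abs{r'}\le C\alpha x^2$ on $[0,1]$ and $\abs r\le C\alpha$ on $[0,2\ell_0]$. Since $T'\ge c^2x^2/2$ on $[0,1]$ and $T$ is increasing, the claims hold for small $\alpha_0$.

In (I), let $b:=\min\{1,c^2\}\ge\frac12$. By \eqref{eq:Tnorm}, $\norm T\le0.0072$ if $c\le1$, and $\norm T\le0.0144$ otherwise. So $\norm y_*\le0.037b$. On $[\frac13,1]$ we have $e^{\pi x}\le26x^2$, hence $\abs{r'}\le0.39bx^2$, whereas $T'\ge bx^2/2$. On $[0,\frac13]$, \eqref{eq:point} gives $\abs{z'}\le0.11$. As $\alpha/c^2\le1.2$, \eqref{eq:near} yields there
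\[
\abs{r'}\le(9.24\cdot0.037\cdot1.1+1.2\cdot0.055)x^2\le0.45x^2,
\]
whereas $T'\ge\frac12x^2(1-\frac8{12}x^2)\ge0.46x^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries}

The statement on existence is a special case of the following result.

\begin{theorem}\label{thm:general}
Let $g$ satisfy (G).
\begin{itemize}
\item[(a)] If (I) or (II) holds and $c<\cmax(m)$, there are uncountably many odd heteroclinic waves. In (II), for each of the waves constructed, $u(x+\cdot)$ approaches the set of translates of one periodic (possibly constant) solution as $x\to\infty$, locally uniformly.
\item[(b)] If $g''\ge-m$ on $[0,u_1]$ and $c\ge\cmax(m)$, there is no heteroclinic wave, whatever the value of $\alpha$.
\end{itemize}
\end{theorem}

Heteroclinic waves take values in $(-u_1,u_1)$. We may therefore redefine the even function $g$ by $g'(u):=g'(u_1)+\alpha(u-u_1)$ for $u\ge u_1$. Then $g'$ has Lipschitz constant $\alpha$, the function $g'(u)-\alpha u$ is bounded, and $g\ge g(0)$ on $[u_1,\infty)$.

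With a function $u$ we associate
\[
Y:=\Lambda*u'-c^2u',\qquad Q(x):=\frac{c^2}2u'(x)^2-\iint_\Sigma u'(x-t)u'(x+s)\,ds\,dt,
\]
where $\Sigma:=\{s,t>0,\ s+t<1\}$. The double integral equals $\int_0^1\int_{x-r}^xu'(y)u'(y+r)\,dy\,dr$, whose derivative is $u'\Delta_Du$. So every solution satisfies
\begin{equation}\label{eq:H}
Y'=g'(u),\qquad H:=g(u)+Q\ \text{ is constant}.
\end{equation}
A \emph{descent} of $u$ is a component of $\{u'<0\}$. For a bounded solution $u$, let $\Omega$ be the set of limits in $C^2_\loc$ of sequences $u(x_n+\cdot)$ with $x_n\to\infty$. Every such sequence has a convergent subsequence, and the limits are solutions with the same $H$.

\begin{lemma}\label{lem:crit}
Let $u$ be a solution which is bounded or lies in $X$, and let $u'(x_0)=0$. Then Proposition~\ref{prop:sign} applies to $z(s):=u(x_0+s)-u(x_0-s)$, with $I=Y(x_0)$. If $Y(x_0)=0$, then $u$ is even about $x_0$; otherwise $x_0$ is an isolated critical point. If $\max\{u',Y\}\ge0$ near $x_0$, then $Y(x_0)\ge0$.
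\end{lemma}

\begin{proof}
We have $\abs{Lz}\le\alpha\abs z$ and $Y(x_0)=\int_0^1(1-s)z'(s)ds=I$. If $I=0$, then $z=0$. If $I\ne0$, then $\Delta_Du'(x_0)=z'(1)\ne0$. Since $\abs{c^2u'''-\Delta_Du'}\le\alpha\abs{u'}$ almost everywhere, $u'$ is then strictly convex or concave near $x_0$, and the zero is isolated. If $I<0$, then $u'(x_0+s)+u'(x_0-s)<0$ for small $s>0$. So $u'$ and $Y$ are both negative at points arbitrarily close to $x_0$.
\end{proof}

The next lemma controls $Q$ at extrema. Let
\[
\tau(k):=2-2\cos k-k\sin k=4\sin\tfrac k2\big(\sin\tfrac k2-\tfrac k2\cos\tfrac k2\big),
\]
which is positive on $(0,2\pi)$.

\begin{lemma}\label{lem:Q}
(a) Let $0<k\le\pi$, $\sigma\ge0$, $W(0)=W'(0)=0$ and $W''+k^2W\ge k^2\sigma$ on $[-1,1]$. Then the function $Q$ associated with $W$ satisfies $Q(0)\ge\sigma^2\tau(k)/2$.

(b) Assume (I). Let the minimum of a solution $u$ over $[x_0-2,x_0+2]$ be attained at $x_0$, with $g'(u(x_0))\le0$. Then $g(u(x_0))\le H$. The same holds for a maximum with $g'(u(x_0))\ge0$.
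\end{lemma}

\begin{proof}
(a) With $F:=W''+k^2W$, we have $\pm W'(\pm s)=\int_0^s\cos k(s-t)F(\pm t)dt$. Hence
\[
Q(0)=\iint_\Sigma F(s)F(-t)\,\Xi(1-s-t)\,ds\,dt,\qquad\Xi(r)=\frac{r\sin kr}{2k}\ge0,
\]
where $\Xi$ is the convolution on $[0,\infty)$ of $1$, $\cos kr$ and $\cos kr$. For $F=k^2\sigma$, the integral equals $\sigma^2\tau(k)/2$.

(b) The function $W:=\abs{u(x_0+\cdot)-u(x_0)}$ satisfies $c^2W''\ge\Delta_DW-\alpha W\ge-(2+\alpha)W$ on $[-1,1]$. As $2+\alpha\le4c^2$, part (a) applies with $k=2$ and $\sigma=0$.
\end{proof}

\begin{lemma}\label{lem:descII}
In (II), a descent on which $Y\ge0$ has length at most $\ell_0$.
\end{lemma}

\begin{proof}
Otherwise, after a translation, $u'<0$ on $[-1,\ell+1]$ with $\ell:=1+\pi/\kappa$. Let $\varphi:=\sin(\pi x/\ell)1_{[0,\ell]}$. Since $\varphi\ge\sin(\pi x/\ell)$ on $[-1,\ell+1]$, we have $\Lambda*\varphi\ge h(i\pi/\ell)\varphi$ on $\RR$. Moreover $h(i\pi/\ell)>c^2$, as $\pi/\ell<\kappa$. So $\int\varphi Y=\int u'(\Lambda*\varphi-c^2\varphi)<0$, a contradiction.
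\end{proof}

\subsection{The shooting argument}\label{sec:shoot}

For $0<\beta<\infty$ put $f_\beta(v):=g'(\beta v)/\beta$, and let $f_0(v):=-mv$ and $f_\infty(v):=\alpha v$. For $\theta\ge0$, the contraction principle gives a unique $v_\beta\in X$ with
\begin{equation}\label{eq:shoot}
v_\beta=\theta x+T+Gf_\beta(v_\beta).
\end{equation}
By dominated convergence and \eqref{eq:point}, $v_\beta$ depends continuously on $\beta\in[0,\infty]$, in $X$ and in $C^1_\loc$. For $0<\beta<\infty$, the function $u=\beta v_\beta$ is an odd $C^2$ solution of \eqref{eq:main}, and it determines $\beta$ and $\theta$.

We now choose $\theta$. Write $f_\beta(v_\beta)=av_\beta$, with an even function $a$ satisfying $\abs a\le\alpha$. Then $v_\beta=z_1+\theta z_2$, where $z_1=T+G(az_1)$ and $z_2=x+G(az_2)$. Proposition~\ref{prop:sign} applies to $z_1$. Uniformly in $a$, the function $z_2$ is locally bounded and $z_2'\ge1-C\sqrt x$ on $[0,1]$. So for all small $\theta>0$ and all $\beta$,
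\begin{equation}\label{eq:start}
v_\beta'>\nu x^2\ \text{ on }[0,1],\qquad\text{and in (II) also }v_\beta>0\ \text{ on }(0,2\ell_0],
\end{equation}
with $\nu$ independent of $\theta$. Evaluating \eqref{eq:H} at $0$, we find for small $\theta$ that
\begin{equation}\label{eq:low}
H\le g(0)+\beta^2\Big(\frac{c^2\theta^2}2-\nu^2\iint_\Sigma s^2t^2\,ds\,dt\Big)<g(0)\qquad(0<\beta<\infty).
\end{equation}

Since $\chi(0)=0$ and $\chi(\eta)>\alpha$, the four zeros of $\chi-\alpha$ in the strip are $\pm\lambda_0$ and $\pm ik_0$, with $0<\lambda_0<\eta$ and $k_0>0$. Thus $v_\infty=B\sinh\lambda_0x+\tilde B\sin k_0x$, with $B\lambda_0+\tilde Bk_0=\theta$. For $\theta=0$, Proposition~\ref{prop:sign} gives $B>0>\tilde B$. These signs persist for small $\theta$, and then $v_\infty'\ge\theta$ on $\RR$. We fix any $\theta>0$ small enough for all of these properties.

\begin{lemma}\label{lem:asym}
There is a continuous function $B$ on $(0,\infty]$ such that
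\[
v_\beta(x)=B(\beta)\sinh\lambda_0x+O(e^{\lambda_0\abs x/2}),
\]
locally uniformly in $\beta\in(0,\infty]$, and this expansion may be differentiated once. If $B(\beta)=0$ and $v_\beta\ge0$ on $(0,\infty)$, then $v_\beta$ is bounded.
\end{lemma}

\begin{proof}
The function $p:=(L-\alpha)v_\beta$ is bounded by $C/\beta$. As $\chi-\alpha$ has no zero on $\Re\lambda=\lambda_0/2$, there is a solution of $(L-\alpha)\zeta=p1_{(0,\infty)}$ with $\norm{e^{-\lambda_0x/2}\zeta}_{H^2(\RR)}\le C/\beta$. Then $v_\beta-\zeta+\zeta(-\cdot)$ is a combination of $\sinh\lambda_0x$ and $\sin k_0x$, and its norm in $X$ is locally bounded in $\beta$. This gives the expansion. The coefficient $B$ is continuous, being the locally uniform limit of $v_\beta(x)/\sinh\lambda_0x$.

Let $B(\beta)=0$ and $F:=v_\beta''+k_0^2v_\beta$. Then $F=O(e^{\lambda_0\abs x/2})$, and $(c^2-\Lambda_{k_0}*)F=-p$ by \eqref{eq:factor}. The symbol of this operator has no zero in $\abs{\Re\lambda}<\lambda_0$, and its reciprocal is $c^{-2}+O(\abs\lambda^{-2})$ at infinity. So its inverse is $c^{-2}$ plus a convolution with a kernel of size $O(e^{-3\lambda_0\abs x/4})$. Hence $F$ is bounded, and so is
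\[
v_\beta(x)+v_\beta(x+\pi/k_0)=\frac1{k_0}\int_0^{\pi/k_0}F(x+s)\sin k_0s\,ds .
\]
Both terms on the left are nonnegative for $x>0$.
\end{proof}

Call a function $u$ \emph{admissible} if
\[
u\ge0\quad\text{and}\quad\max\{u',Y\}\ge0\qquad\text{on }(0,\infty).
\]

\begin{lemma}\label{lem:strict}
If $0<\beta<\infty$ and $u=\beta v_\beta$ is admissible, then $u>0$ on $(0,\infty)$. Moreover $Y>0$ at all critical points and on all bounded descents in $(0,\infty)$.
\end{lemma}

\begin{proof}
At a critical point $x_0>0$, Lemma~\ref{lem:crit} gives $Y(x_0)\ge0$. Equality would make $u$ even about $x_0$, whence $u(2x_0+1)=-u(1)<0$. So $Y(x_0)>0$. Along a descent, $Y'=g'(u)$ can change sign only from positive to negative. Hence $Y$ is at least its smaller value at the two ends.

Suppose that $u$ has a first positive zero $x_0$. It is an isolated critical point, so it ends a descent $(x_0-\ell,x_0)$, and $x_0-\ell>1$ by \eqref{eq:start}. If (II) holds or $\ell\le1$, reflection in $x_0-\ell$ gives $u(x_0-2\ell)<u(x_0)=0$, by Proposition~\ref{prop:sign} and Lemma~\ref{lem:descII}. Then $x_0<2\ell$. This contradicts \eqref{eq:start} in (II), and it contradicts $x_0-\ell>1$ if $\ell\le1$. In the remaining case, (I) holds and $x_0>2$. Lemma~\ref{lem:Q}(b) then contradicts \eqref{eq:low}.
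\end{proof}

The set of $\beta\in[0,\infty]$ for which $v_\beta$ is admissible is closed. It contains all large $\beta$, for which $v_\beta'>0$ on $\RR$ by Lemma~\ref{lem:asym}. It does not contain $0$. Indeed, since $c<\cmax(m)$, the function $v_0\ne0$ is a combination of terms $x^je^{\lambda x}$ with $\lambda\notin\RR$. Its leading part at $+\infty$ is a positive function times a nonzero trigonometric polynomial of mean zero, so $v_0$ takes negative values there.

The set therefore has a least element $\beta_*\in(0,\infty)$, and clearly $B(\beta_*)\ge0$. Suppose that $B(\beta_*)>0$. Then there is $R$ such that $v_\beta'>0$ on $[0,1]\cup[R,\infty)$ for all $\beta$ near $\beta_*$. By Lemma~\ref{lem:strict}, both admissibility inequalities are strict on $[1,R]$ for $\beta_*$, hence also for nearby $\beta$. This contradicts minimality. So $B(\beta_*)=0$, and
\[
u:=\beta_*v_{\beta_*}
\]
is a bounded admissible solution, positive on $(0,\infty)$. Different values of $\theta$ give different solutions.

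Assume (I). If $\liminf_{x\to\infty}u=0$, some element of $\Omega$ has the global minimum $0$. If $\sup u\ge u_1$, then $u$ or an element of $\Omega$ has a global maximum which is at least $u_1$. In both cases Lemma~\ref{lem:Q}(b) contradicts \eqref{eq:low}. This proves Theorem~\ref{thm:general}(a) in regime (I).

\subsection{Convergence to a wave train}\label{sec:conv}

Let $u$ be the solution just constructed. We consider two conditions on a number $\ell^*>0$.
\begin{itemize}
\item[(C1)] All bounded descents of $u$ sufficiently far to the right have length at most $\ell^*$.
\item[(C2)] Every bounded $z$ as in Proposition~\ref{prop:sign} with $I\ge0$ satisfies $z(s)\ge\nu Is^3$ on $[0,\ell^*]$.
\end{itemize}
In (II), both hold with $\ell^*=\ell_0$. Suppose that a bounded solution has a descent $(x_-,x_+)$ of length $\ell\le\ell^*$, with $Y(x_\pm)\ge0$. Then (C2) gives
\begin{equation}\label{eq:reflect}
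u(x_+)\ge u(x_--\ell)+\nu\ell^3Y(x_-),\qquad u(x_++\ell)\ge u(x_-)+\nu\ell^3Y(x_+).
\end{equation}

\begin{proposition}\label{prop:conv}
Under (C1) and (C2), $u$ is a heteroclinic wave. Either $u(x)\to u_0$ as $x\to\infty$, or the following holds. The large critical points of $u$ form a sequence $x_j\uparrow\infty$, with maxima for even $j$ and minima for odd $j$, and
\begin{equation}\label{eq:mono}
u(x_{j+1})-u(x_{j-1})\ge\nu Y_j,\qquad Y_j:=Y(x_j)>0 .
\end{equation}
The functions $u(x_{2j}+\cdot)$ converge locally uniformly to a nonconstant periodic solution $\tilde u$, which is even about each of its critical points. If $\sum jY_j<\infty$, then $u(x)-\tilde u(x-x_\infty)\to0$ for some $x_\infty\in\RR$.
\end{proposition}

\begin{proof}
Let $\underline u$ and $\overline u$ be the lower and upper limits of $u$ at $+\infty$. In (II), \eqref{eq:reflect} applies to every descent in $(0,\infty)$, so every local maximum is exceeded later and $\sup u=\overline u$. If $\underline u=\overline u$, this value is a zero of $g'$ at which $g=H<g(0)$. It therefore equals $u_0$, and we are done. Let $\underline u<\overline u$.

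\emph{Step 1: the elements of $\Omega$ are periodic.} Far to the right, by \eqref{eq:reflect}, every local minimum is preceded by a smaller value within distance $2\ell^*$. Every local maximum is followed by a larger value within the same distance. So for large $x$,
\[
\min_{[x,x+2\ell^*]}u=\inf_{[x,\infty)}u\le\underline u,
\]
and $\max_{[x,x+2\ell^*]}u\ge u(x')$ for every large local maximum point $x'\le x$. Hence $\underline u>0$, and each $\tilde u\in\Omega$ attains both $\underline u$ and $\overline u$.

For $\tilde u$ we have $\max\{\tilde u',Y\}\ge0$, so $Y\ge0$ at its critical points. Its descents have length at most $\ell^*$. Let $\tilde u(x_+)=\underline u$. If $Y(x_+)>0$, then $x_+$ ends a descent $(x_-,x_+)$, and \eqref{eq:reflect} forces $Y(x_-)=0$. In either case $\tilde u$ is even about some point, and $Y$ is odd about it. Consequently $Y=0$ at all critical points, and $\tilde u$ is even about each of them. The critical points thus form an arithmetic progression, with some step $\ell\le\ell^*$, and $\tilde u$ has period $2\ell$.

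\emph{Step 2: $\overline u<u_1$.} Only (II) needs an argument. Place a maximum of $\tilde u$ at $0$, and put $k:=\pi/\ell$ and $p:=\tilde u'=\sum_{n\ge1}p_n\sin nkx$. We have $\abs{Lp}\le\alpha\abs p$, and $p<0$ on $(0,\ell)$. Testing with $\sin kx$ gives $\abs{\omega(k)}\le\alpha$. As $k\ge\pi/\ell_0$, it follows that $k\to\kappa$ when $\alpha\to0$. Then $\omega(nk)\ge\nu$ for $n\ge2$, and so $p=p_1(\sin kx+O(\alpha))$ in $L^2_\loc$. Therefore
\begin{equation}\label{eq:small}
H-g(\overline u)=Q(0)=p_1^2\Big(\frac{\tau(\kappa)}{2\kappa^2}+o(1)\Big),
\end{equation}
uniformly in $g$. For small $\alpha_0$ this is positive, and \eqref{eq:low} gives $\overline u<u_1$.

\emph{Step 3: convergence.} Since $g'(\tilde u)$ has mean zero, $\underline u<u_0<\overline u$. The equation gives $c^2\tilde u''\ge-g'(\underline u)>0$ at minima and $c^2\tilde u''\le-g'(\overline u)<0$ at maxima. By compactness, the large critical points $x_j$ of $u$ are uniformly nondegenerate. The gaps $d_j:=x_{j+1}-x_j$ are bounded above and away from zero, and $d_j-d_{j-1}\to0$.

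At a maximum $x_j$, we thus have $x_j-d_j\in(x_{j-2},x_j)$, so $u(x_j-d_j)\ge u(x_{j-1})$. At a minimum, similarly, $u(x_j+d_{j-1})\le u(x_{j+1})$. Now \eqref{eq:reflect} yields \eqref{eq:mono}, and hence $\sum Y_j<\infty$.

By Proposition~\ref{prop:sign}, $u(x_j+\cdot)-u(x_j-\cdot)=O(Y_j)$ in $C^1_\loc$. In particular $u'(x_j+d_{j-1})=O(Y_j)$, so $d_j-d_{j-1}=O(Y_j)$. Reflecting in $x_j$ and then in $x_{j-1}$, we obtain
\[
u(x_{j+1}+\cdot)-u(x_{j-1}+\cdot)=O(Y_j+Y_{j-1})
\]
locally uniformly. So $u(x_{2j}+\cdot)$ converges to some $\tilde u\in\Omega$, of period $2\ell$. Finally $\abs{d_j-\ell}\le C\sum_{i>j}Y_i$. If $\sum jY_j<\infty$, then $x_j-j\ell$ converges, which proves the last claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:general}(a).

\subsection{Verification of the conditions for the sinusoidal potential}

Let $g$ be given by \eqref{eq:sine} and let $c\le1$. We verify (C1), (C2) and $\sum jY_j<\infty$. With $w:=u-\pi$, we have
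\[
Lw=\alpha\sin w,\qquad\alpha(1-\cos w)+Q=H<2\alpha .
\]

\begin{lemma}\label{lem:amp}
In (I), $A:=\limsup_{x\to\infty}\abs{w(x)}<2$.
\end{lemma}

\begin{proof}
Suppose that $2\le A\le\pi$. Passing to an element of $\Omega$ and changing the sign of $w$ if necessary, we may assume $\abs w\le A=w(0)$ on $\RR$. The function $\sin t-\frac35t$ has a single interior local minimum on $[-\pi,\pi]$, with value above $-0.25$. It is decreasing and below $-0.29$ on $[2,\pi]$. So its minimum over $[-A,A]$ is attained at $A$.

Since $\omega(\pi)\ge\pi^2/2-4>\frac35$, there is $k\in(0,\pi)$ with $\omega(k)=\frac35\alpha$. For $W:=A-w$, \eqref{eq:factor} gives
\[
(c^2-\Lambda_k*)(W''+k^2W)=\alpha\big(\tfrac35(A-w)+\sin w\big)\ge\alpha\sin A .
\]
As $\Lambda_k\ge0$, taking the infimum shows that $W''+k^2W\ge\frac53k^2\sin A$. By Lemmas~\ref{lem:Q}(a) and~\ref{lem:tau},
\[
\alpha(1+\cos A)>Q(0)\ge\tfrac{25}{18}\tau(k)\sin^2A\ge\tfrac57\alpha\sin^2A .
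\]
Hence $1-\cos A<1.4$, whereas $1-\cos2>1.41$.
\end{proof}

\begin{lemma}\label{lem:descI}
Let $(0,\ell)$ be a descent of a bounded solution, with $\abs w\le2$ on it and $Y(0),Y(\ell)\ge0$. If $\ell\ge1.3$, or if $Y(0)=Y(\ell)=0$, then $\omega(\pi/\ell)\ge\alpha/3$.
\end{lemma}

\begin{proof}
Let $k:=\pi/\ell$, and let $\hat w\in C^2$ be the even $2\ell$-periodic extension of $w|_{[0,\ell]}$. Suppose first that $\ell\ge1.3$. Let $z_0,z_\ell$ be the functions of Lemma~\ref{lem:crit} at $0$ and $\ell$; they are nondecreasing on $[0,1]$. On $[0,\ell]$,
\[
L\hat w=\alpha\sin w+z_0\big((1-x)_+\big)-z_\ell\big((x+1-\ell)_+\big).
\]
Integration gives $\alpha\int_0^\ell\sin w=Y(\ell)-Y(0)$. Next we test with $\cos kx$. By Chebyshev's integral inequality, the last two terms contribute at least $(Y(0)+Y(\ell))\sin k/k$, and $\sin k/k\ge\frac14$. Regarding $w$ as a function of $t=kx$, we obtain
\begin{equation}\label{eq:test}
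\frac{\omega(k)}\alpha\int_0^\pi w\cos t\,dt\ge\int_0^\pi\sin w\cos t\,dt+\frac14\Big\lvert\int_0^\pi\sin w\,dt\Big\rvert .
\end{equation}
If $Y(0)=Y(\ell)=0$, then $\hat w=w$ and \eqref{eq:test} holds with equality.

Replacing $w(t)$ by $-w(\pi-t)$ if necessary, assume $w(\pi/2)\ge0$. Let $t_1$ be the last point of $[0,\pi]$ with $w\ge0$, and put
\[
J(t):=(\sin w-w/3)\cos t+\tfrac14\abs{\cos t_1}\sin w .
\]
For $0\le w\le2$ we have $\frac14\sin w\le\sin w-w/3\le\frac23\sin w$. So $J\ge0$ outside $(\pi/2,t_1)$. For $t$ in this interval, $0\le w(t)\le w(\pi-t)\le2$, which implies $\sin w(\pi-t)\ge\sin2\,\sin w(t)$. Therefore
\[
J(t)+J(\pi-t)\ge\big(-\tfrac5{12}+\tfrac12\sin2\big)\abs{\cos t}\sin w(t)\ge0 .
\]
Thus $\int_0^\pi J\ge0$, and the right side of \eqref{eq:test} is at least $\frac13\int_0^\pi w\cos t\,dt$. This integral is positive because $w$ decreases.
\end{proof}

The function $\omega(k)=k^2(c^2-h(ik))$ is increasing on the part of $(0,2\pi)$ where it is positive. So the numbers $s>0$ with $s\le1.3$ or $\omega(\pi/s)\ge\alpha/3$ form an interval $(0,\ell^*]$. In (I), the last two lemmas give (C1) for this $\ell^*$, and Lemma~\ref{lem:long} gives (C2). Proposition~\ref{prop:conv} therefore applies in both regimes.

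If $u\to\pi$, we take $u_+=\pi$. Otherwise let $\tilde w:=\tilde u-\pi$, with half-period $\ell=\pi/k$. We write $\av\cdot$ for the mean of a periodic function.

\begin{lemma}\label{lem:mean}
We have $\abs{\tilde w}<2$ and $\av{\tilde w^2}<\pi^2/4$.
\end{lemma}

\begin{proof}
In (II), \eqref{eq:small} and $H<2\alpha$ give $\tilde w=O(\sqrt\alpha)$, and it suffices to reduce $\alpha_0$. In (I), the first claim is Lemma~\ref{lem:amp}. Write $\tilde w=\sum w_ne^{inkx}$. The equation gives
\[
S:=\sum\omega(nk)\abs{w_n}^2=\alpha\av{\tilde w\sin\tilde w},\qquad\sum\omega(nk)^2\abs{w_n}^2=\alpha^2\av{\sin^2\tilde w}\le S .
\]
From the definition of $Q$ and Lemma~\ref{lem:tau},
\[
\av Q=\sum\big(\tfrac12\omega(nk)+\tau(nk)\big)\abs{w_n}^2\ge\big(\tfrac12+\tfrac45-\tfrac15\big)S .
\]
Since $H<2\alpha$ and $\abs{\tilde w}\le2$, we conclude that
\[
2>\av{1-\cos\tilde w+1.1\,\tilde w\sin\tilde w}\ge0.85\av{\tilde w^2},
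\]
and $2/0.85<\pi^2/4$.
\end{proof}

\begin{lemma}
The sequence $Y_j$ decays exponentially.
\end{lemma}

\begin{proof}
Let $j$ be large and even. Put $\varepsilon_j:=Y_j+Y_{j+1}$ and $\sigma_j:=w(x_j)+w(x_{j+1})$. Translate $(x_j,x_{j+1})$ to $(0,d)$, and let $\hat w$ be the even $2d$-periodic extension of $w|_{[0,d]}$. A bounded number of reflections in $0$ and $d$ shows that $\hat w-w=O(\varepsilon_j)$ on $[-1,d+1]$. Hence $L\hat w=\alpha\sin\hat w+O(\varepsilon_j)$. The $d$-periodic function $E:=\hat w+\hat w(\cdot+d)$ therefore satisfies
\[
LE=aE+O(\varepsilon_j),\qquad a:=\alpha\int_0^1\cos\big(t\hat w-(1-t)\hat w(\cdot+d)\big)dt .
\]
Convexity of $\cos\sqrt t$ on $[0,\pi^2]$ gives $\cos y\ge\pi/4-y^2/\pi$ for $\abs y\le\pi$. So $\av a\ge\alpha(\pi/4-\av{\hat w^2}/\pi)\ge\nu$, by Lemma~\ref{lem:mean}. Lemma~\ref{lem:descI}, applied to $\tilde w$, gives $\omega(\pi/\ell)\ge\alpha/3$. Since $\omega(nt)\ge n^2\omega(t)$ and $d$ is close to $\ell$, we have $\omega(2\pi n/d)\ge\frac54\alpha$ for all $n\ge1$.

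Write $E=E_0+E_1$ with $E_0=\av E$. Then
\[
\av{(LE-aE)(E_1-E_0)}=\av{(LE_1-aE_1)E_1}+\av aE_0^2\ge\nu\av{E^2}.
\]
Thus $E$, and by the equation also $E''$, is $O(\varepsilon_j)$ in $L^2(0,d)$. As $\sigma_j=E(0)$, this and \eqref{eq:mono} give
\[
\abs{\sigma_j}\le C\varepsilon_j\le C'(\sigma_{j+2}-\sigma_{j-2}).
\]
Along even $j$, the numbers $\sigma_j$ increase, and their limit is $0$. Hence $\abs{\sigma_{j+2}}\le C'(\abs{\sigma_{j-2}}-\abs{\sigma_{j+2}})$. So $\sigma_j$ decays exponentially, and then so does $\varepsilon_j$.
\end{proof}

By Proposition~\ref{prop:conv}, the convergence statement of Theorem~\ref{thm:main} follows.

\subsection{Nonexistence at large speeds}\label{sec:non}

It remains to prove Theorem~\ref{thm:general}(b). Suppose that $u$ is a heteroclinic wave, not necessarily odd. As $c\ge\cmax(m)$, there is $\lambda>0$ with $\chi(\lambda)=-m$. With $k=i\lambda$, \eqref{eq:factor} becomes
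\[
(L+m)z=(c^2-\Lambda_{i\lambda}*)(\lambda^2z-z''),\qquad\int\Lambda_{i\lambda}<c^2 .
\]
The kernel $\Lambda_{i\lambda}\ge0$ is even and nonincreasing on $(0,\infty)$. So convolution with it preserves the cone of bounded odd functions which are nonnegative on $(0,\infty)$. By the Neumann series, so does $(c^2-\Lambda_{i\lambda}*)^{-1}$.

Let $z_\mu(s):=u(\mu+s)-u(\mu-s)$, which is positive for $s>\abs\mu$. The set of $\mu$ for which $z_\mu$ lies in the cone is closed and contains $0$. For such $\mu$, the function $(L+m)z_\mu$ lies in the cone too, because $g'(u)+mu$ is nondecreasing in $u$. Hence $\lambda^2z_\mu-z_\mu''\ge0$ on $(0,\infty)$. The strong maximum principle and Hopf's lemma give $z_\mu>0$ there, and $2u'(\mu)=z_\mu'(0)>0$. So the set is also open, and $u'>0$ on $\RR$.

The limits of $u$ at $\pm\infty$ are zeros of $g'$, hence equal $\pm u_0$, and $Y\to0$ at $\pm\infty$. Since $Y'=g'(u)$ is positive for $x<0$ and negative for $x>0$, we have $Y>0$. But $\int_\RR Y=2u_0(1-c^2)<0$. This contradiction completes the proofs of Theorems~\ref{thm:general} and~\ref{thm:main}. \qed

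\section{Narrow spinodal regions}\label{sec:narrow}

The potentials of~\cite{BSZ17} have large curvature near $0$, so Theorem~\ref{thm:general}(a) does not apply to them. As in~\cite{BSZ17}, we use Schauder's theorem, but \eqref{eq:factor} replaces the Fourier estimates.

\begin{theorem}\label{thm:narrow}
Let $0<\alpha\le c^2\pi^2-4$ and $M\ge1$, and let $k\in(0,\pi]$ satisfy $\omega(k)=\alpha$. There is $\epsilon>0$ with the following property. If $\psi\in C^1(\RR)$ is even, $\abs{\psi'}\le M$ and $\psi'(u)=\sgn u$ for $\abs u\ge\epsilon$, then
\[
c^2u''-\Delta_Du+\alpha u-\alpha\psi'(u)=0
\]
has an odd solution which is positive on $(0,\infty)$. It satisfies $u(x)-1-A\sin(kx+\varphi)\to0$ as $x\to\infty$, for some $\abs A<1$ and $\varphi\in\RR$.
\end{theorem}

The case $M=2$, $k=\pi/2$ and $c$ near $1$ gives the main existence theorem of~\cite{BSZ17}.

\begin{proof}
By \eqref{eq:factor}, it suffices to find a bounded solution of $u''+k^2u=k^2K*\psi'(u)$, where
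\[
K:=\frac\alpha{k^2}\sum_{n\ge0}c^{-2n-2}\Lambda_k^{*n}.
\]
This is an even probability measure with exponentially small tails. For bounded odd $\phi$, put
\[
U_\phi(x):=\gamma\sin kx+k\int_0^x\sin k(x-s)\,(K*\phi)(s)\,ds .
\]
Since $(K*\sgn)(s)=K([-s,s])$ for $s>0$,
\[
U_{\sgn}(x)=\gamma\sin kx+\int_{[-x,x]}\big(1-\cos k(x-\abs s)\big)\,dK(s)\qquad(x>0).
\]
As $K$ dominates a multiple of $\Lambda_k$, the integral is positive for $x>0$ and bounded away from $0$ for $x\ge1$. Fix a small $\gamma>0$. Then $U_{\sgn}(x)\ge2b\min\{x,1\}$ on $(0,\infty)$, for some $b>0$.

Let $\mathcal C$ be the closed convex set of continuous odd $\phi$ with $\abs\phi\le M$ and $\phi=\sgn$ outside $(-r,r)$, where $0<r<1$. For $\phi\in\mathcal C$ we have $\norm{K*(\phi-\sgn)}_{L^1}\le2r(M+1)$. So $U_\phi-U_{\sgn}$ and its derivative are $O(r)$, uniformly on $\RR$. Fix $r$ so small that $U_\phi\ge b\min\{x,1\}$ on $(0,\infty)$, and let $\epsilon:=br$.

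Then $\phi\mapsto\psi'(U_\phi)$ maps $\mathcal C$ into itself. It is continuous in the supremum norm, and compact by the Arzel\`a-Ascoli theorem. A fixed point $\phi$ gives the solution $u=U_\phi$. Since $K*\phi\to1$ exponentially, $u$ has the stated asymptotic form, and $\abs A\le1-b$.
\end{proof}

\appendix
\section{Appendix}

We collect here the explicit estimates used in regime (I).

\begin{lemma}\label{lem:gap}
Let $\frac12\le c^2\le1.61$. On $\Re\lambda=\pi$ we have $\abs{h-c^2}\ge\delta$, where $\delta:=c^2-\frac13$ for $c\le1$ and $\delta:=\frac12$ for $c>1$. The function $h-c^2$ has exactly two zeros $\pm i\kappa$ in $\abs{\Re\lambda}\le\pi$, and $-6\le\kappa^2\le8$. In (I), $\alpha\le2\delta$.
\end{lemma}

\begin{proof}
By the triangle inequality, the bound for $c<1$ follows from that for $c=1$. So let $c\ge1$, and let $\lambda=\pi+ik$ with $k\ge0$. From $h=e^\lambda(1-e^{-\lambda})^2/\lambda^2$ we get $h=Me^{i\vartheta}$, with
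\[
M=\frac{2\cosh\pi-2\cos k}{\pi^2+k^2},\qquad\vartheta=k-2\arctan\frac k\pi+2\arg(1-e^{-\lambda}).
\]
Here $2\cosh\pi=23.183\ldots$, and $k-2\arctan(k/\pi)$ is increasing. The last term of $\vartheta$ has modulus at most $0.087$, and it is nonnegative for $k\le\pi$.
\begin{itemize}
\item For $k\le1.5$, the bound $2-2\cos k\ge0.81k^2$ gives $M\ge2.14-0.14k^2\ge1.8$, so $\abs{h-1}\ge0.8$. Also $0.36k\le\vartheta\le0.7$, so $\sin\vartheta\ge0.34k$ and
\[
\abs{h-c^2}^2\ge(M-c^2)^2+Mc^2\sin^2\vartheta\ge(0.5-0.14k^2)^2+0.2k^2\ge\tfrac14 .
\]
\item For $1.5\le k\le3$, $M\ge1.2$ and $0.6\le\vartheta\le1.57$, so $\Im h>\frac23$.
\item For $3\le k\le7$, $M\le1.34$ and $1.38\le\vartheta\le4.8$, so $\Re h<\frac13$.
\item For $7\le k\le7.7$, $M\le0.43$ and $4.6\le\vartheta\le5.43$, so $\Re h<\frac13$.
\item For $k\ge7.7$, $M<\frac13$, because $\pi^2+k^2-6\cosh\pi+6\cos k$ is positive at $7.7$ and increasing beyond it.
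\end{itemize}
This proves the lower bound.

For every $c$ in the stated range, $h-c^2$ is positive at $k=0$, lies in the upper half plane for $0<k\le3$ and in the left half plane for $k\ge3$, and tends to $-c^2$. Its argument thus increases by $\pi$. By symmetry, it increases by $4\pi$ around the strip, so there are two zeros. Finally $h(\sqrt6)>1.61$ and $h(i\sqrt8)<\frac12$, and in (I) we have $c^2-\frac13\ge\frac16+\frac\alpha3\ge\frac\alpha2$.
\end{proof}

\begin{lemma}\label{lem:tau}
Let $\frac12\le c^2\le1$. Then $\tau\ge\min\{1,\frac67\omega\}$ on $[0,4]$, and $\tau\ge\frac15\omega(4-\omega)$ on $\RR$.
\end{lemma}

\begin{proof}
For $0\le k\le2$,
\[
7\tau-6\omega\ge\sum_{n\ge2}(-1)^n\frac{14n-26}{(2n)!}k^{2n}\ge\frac{k^4}{12}\Big(1-\frac{4k^2}{15}+\frac{k^4}{112}-\frac{11k^6}{75600}\Big).
\]
The last factor is decreasing on $[0,2]$ and positive at $2$. On $[2,4]$ we have $\tau'=\sin k-k\cos k>0$, and $\tau(2)>1$. This proves the first claim.

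Since $\tau\ge0$ on $[0,2\pi]$, the second claim follows for $0\le k\le4$. For $k\ge4$ we have $\omega\ge k^2/2-4\ge4$, which settles $k\le2\pi$. For $k\ge2\pi$ we have $\omega\ge\max\{9,k\}$, so $\frac15\omega(4-\omega)\le-k\le\tau$. Both sides are even in $k$.
\end{proof}

\begin{lemma}\label{lem:long}
Assume (I) and $c\le1$. Let $z$ be bounded and as in Proposition~\ref{prop:sign}, with $I\ge0$. If $s>0$ satisfies $s\le1.3$ or $\omega(\pi/s)\ge\alpha/3$, then $z(s)\ge\nu Is^3$, with $\nu$ depending only on $c$ and $\alpha$.
\end{lemma}

\begin{proof}
We may assume $s\ge1$ and $z\ne0$. Write $Lz=az$ with $a$ even and $\abs a\le\alpha$. For any pair $(\eta,\delta)$ with $\eta\le\pi$ satisfying \eqref{eq:gap}, we have $z=\beta(T+r)$ with $\beta\ne0$. By \eqref{eq:Tnorm}, \eqref{eq:point} and \eqref{eq:y},
\begin{equation}\label{eq:r}
\abs{r(s)}\le\frac{\alpha e^{\eta s}}{5\delta(1-q)\eta^5}.
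\end{equation}
Moreover $\beta>0$. Indeed, for $0\le t\le1$ the solutions of $z_t=T+G(taz_t)$ are nonzero. So $\int_0^1z_t\ne0$ by Proposition~\ref{prop:sign}, and this integral is continuous in $t$ and positive at $t=0$. It follows that $\beta\ge\nu I$, uniformly for the pairs used below, since $s\le\ell^*$. It remains to bound $\abs{r(s)}/T(s)$ by a constant less than $1$.

For $s\le2.9$ we use $\eta=\pi$ and $\delta=c^2-\frac13$, so that $\abs{r(s)}\le e^{\pi s}/600$. If $s\le1.3$, this is below $0.0995$, while $T(s)\ge T(1)\ge\frac16(1-\frac8{20})=0.1$.

For $s>1.3$, put $k:=\pi/s$. Then $k>\kappa$, since $\omega(k)>0$. Let $\varsigma:=1-\kappa^2/(2k^2)\in(\frac12,1]$. The integral formula for $h$ gives $\omega(k)\le k^2(k^2-\kappa^2)/12$, and therefore
\[
\alpha\le\tfrac14\varsigma^2k^4,\qquad T(s)\ge\tfrac16s^3\big(1-\tfrac1{20}\kappa^2s^2\big)\ge\tfrac16\varsigma s^3 .
\]
If $s\le1.8$, then $\abs{r(s)}\le0.082s^3$ and $T(s)\ge s^3/12$, which suffices. For larger $s$ we use the consequence
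\begin{equation}\label{eq:ratio}
\frac{\abs{r(s)}}{T(s)}\le\frac{3\pi^4\varsigma\,e^{\eta s}}{10\,\delta(1-q)\eta^5s^7}
\end{equation}
of \eqref{eq:r}. If $1.8\le s\le2.9$, then $k^2\le4$ and $\delta\ge\frac23-\kappa^2/12\ge\frac23\varsigma$. So \eqref{eq:ratio} is at most $0.183\,e^{\pi s}/s^7$. This convex function is below $0.97$ at both ends of the interval.

If $s\ge2.9$, we take $\eta:=7/s$ and $\delta:=\eta^2/18$, and first check \eqref{eq:gap}. On the curve $\abs{\lambda^2+\kappa^2}=\eta^2$ we have $\abs\lambda^2+\kappa^2\le8.2$. The power series of $h$ gives
\[
\Big\lvert12\,\frac{h(\lambda)-c^2}{\lambda^2+\kappa^2}-1\Big\rvert\le\sum_{n\ge1}\frac{24\cdot8.2^n}{(2n+4)!}<\frac13,
\]
so $\abs{h-c^2}>\delta$ on this curve. For complex $\xi$ with $\abs\xi\le\delta$, Rouch\'e's theorem gives two zeros of $h-c^2-\xi$ with $\abs{\lambda^2+\kappa^2}<\eta^2$, hence with $\abs{\Re\lambda}<\eta$. Since $\delta<\frac13<c^2-\frac13$, Lemma~\ref{lem:gap} and Rouch\'e's theorem show that there are no others in $\abs{\Re\lambda}\le\pi$. Thus $\abs{h-c^2}\ge\delta$ on $\Re\lambda=\eta$. Finally
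\[
q\le\frac{3}{2\sqrt2}\cdot\frac{18\pi^4}{4\cdot7^4}<0.2,
\]
and \eqref{eq:ratio} is at most $27\pi^4e^7/(4\cdot7^7)<0.88$.
\end{proof}

\end{document}
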